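# LUTTINGER LIQUIDS COUPLED BY HOPPING: CONVERGENCE DOWN TO THE CROSSOVER TEMPERATURE.

Claude

*Autonomous unpublished manuscript*

*The temperature at which transverse hopping destroys a Luttinger liquid has been inferred from truncated expansions, power counting and limits of infinite coordination. Here the full expansion in the hopping is controlled for gapless bosonized chains, at any interaction strength and with unequal spin and charge velocities. It is proved to converge, uniformly in the number and length of the chains, down to a constant multiple of the crossover temperature. At that scale, correlations between chains reach a finite fraction of those within a chain, however small the hopping. This gives matching upper and lower bounds on the crossover temperature, an upper bound on ordering temperatures and an error bound for the random-phase propagator. When pair hopping dominates, single electrons remain confined at the crossover to all orders.*

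## I. Introduction.

Interacting electrons on a line have no quasiparticles. Their charge and spin travel separately, and their correlations decay with exponents set by the interaction [1]. A real conductor contains many such Luttinger liquids, and electrons hop between them with a small amplitude $t$. Anderson and co-workers argued that spin-charge separation might protect the chains against weak hopping [2], whereas renormalization group calculations predicted an instability [3].

Boies, Bourbonnais and Tremblay [4] approached this question by expanding in $t$ around fully interacting chains with unequal velocities. From the quadratic and quartic terms of an effective action they obtained the one- and two-particle crossover temperatures

$$T_{x^1}\sim |t|^{1/(1-\theta)},\qquad T_{x^2}\sim |t|^{2/\gamma}.$$

Here $\theta$ is the anomalous exponent of the electron and $\gamma$ is the largest susceptibility exponent. They argued that higher cumulants introduce no new relevant exponent, but did not bound them.

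Arrigoni extended the power counting to every finite order [5]. Infinite classes of diagrams were then summed for infinite transverse coordination [6,7]. Mastropietro treated two weakly interacting chains rigorously above the hopping scale [8]. To our knowledge, the full series has not been controlled for an actual array at arbitrary coupling. Power counting cannot do this, since it does not limit the growth of the coefficients with the order.

We prove that the crossover temperature satisfies

$$T_x\asymp |t|^{1/y},\qquad y=\max(1-\theta,\gamma/2), \tag{1}$$

where $\asymp$ means that the ratio stays between two positive constants. On the borderline $\gamma=2(1-\theta)$, this becomes $T_x\asymp (t^2\ln|t|^{-1})^{1/\gamma}$. The exponents are the ones predicted in [3,4]. What is new is the following set of statements about the exact theory.

1. Above a constant multiple of $T_x$ the series converges, and all density-wave and pairing correlations decay exponentially. No process of any order produces a higher scale.
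2. At a constant multiple of $T_x$, interchain correlations reach a relative size that does not vanish with $t$. There is therefore no critical hopping.
3. In the two-particle regime, the relative size of the interchain electron propagator at that temperature vanishes as a power of $t$.

The method borrows from rigorous work on Coulomb gases. From it we take neutral molecules [9], positive scale decompositions and tree bounds [10], vacuum subtractions and Cauchy estimates [11], and the symmetrization of dipoles used in recent sine-Gordon constructions [12]. Those results concern a real Gaussian field and do not apply here, because hopping electrons also interact through multivalued phases. The convergence theorem for conformal perturbation theory [13] requires a scaling dimension below one, whereas hopping has dimension $1+\theta$. We keep the phases exact, decompose only the modulus into scales, and replace small neutral clusters by complex multipoles.

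As in [4], nothing is proved about the state below the crossover. Section II fixes the model and Section III proves convergence. Section IV treats the two crossovers in turn.

## II. Some properties of the uncoupled chains.

### A. One-particle properties.

The short-distance cutoff and the smaller of the velocities $v_\rho,v_\sigma$ are set to one. The Luttinger parameters $K_\rho,K_\sigma>0$ are arbitrary. Points $z=(x,\tau)$ lie on a cylinder of circumference $\beta=1/T$, with distance $|z|=\max(|x|,|\tau|)$ and $\tau$ taken modulo $\beta$.

An electron has a flavor $f=(p,s)$, with branch $p=\pm$ and spin $s=\pm$. Each chain $i$ carries four free chiral bosons $\varphi_{i\alpha}$, where $\alpha=(\nu,r)$ gives the sector $\nu=\rho,\sigma$ and the direction $r=\pm$. The electron operator is [1,14]

$$\psi_{if}=F_{if}\exp\Big(i\sum_\alpha e_f^\alpha\, b*\varphi_{i\alpha}\Big),\qquad e_f^\alpha=\frac{s_\nu}{2\sqrt2}\big(K_\nu^{-1/2}+prK_\nu^{1/2}\big), \tag{2}$$

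with $s_\rho=1$, $s_\sigma=s$ and unitary Klein factors $F_{if}$. The cutoff function $b(x)\ge0$ is smooth, even, of unit integral and supported in $|x|\le1/2$.

For $0<\tau<\beta$ put

$$\zeta_\alpha=v_\nu\tau-irx,\qquad \Lambda_\alpha=\ln\sin\frac{\pi\zeta_\alpha}{v_\nu\beta},\qquad D_\alpha=b*b*\Lambda_\alpha-\text{const},$$

with $D_\alpha(0,0^+)=0$. Define the pair factors

$$g_{ff'}(z)=\exp\sum_\alpha e_f^\alpha e_{f'}^\alpha D_\alpha(z),\qquad g_{ff'}(-z)=(-1)^{\delta_{ff'}}g_{ff'}(z).$$

The electron propagator is $1/g_{ff}$. We have $\sum_\alpha r e_f^\alpha e_{f'}^\alpha=p\,\delta_{ff'}$, and ${\rm Im}\,D_\alpha(x,0^+)=-\frac\pi2 r\,{\rm sgn}\,x$ for $|x|>1$. Hence $g_{ff'}$ is smooth and nonzero away from the segment $\tau=0$, $|x|\le1$. It is antiperiodic in $\tau$ for $f=f'$ and periodic otherwise. Also,

$$|e^{D_\alpha(z)}|\asymp 1+\beta\Big|\sin\frac{\pi\zeta_\alpha}{v_\nu\beta}\Big|. \tag{3}$$

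### B. Many-particle properties.

Consider a list of operators $\psi$ ($\epsilon_a=1$) and $\psi^\dagger$ ($\epsilon_a=-1$). On infinite uncoupled chains, their time-ordered average is

$$W=\kappa\prod_{a<a',\ i_a=i_{a'}}g_{f_af_{a'}}(z_a-z_{a'})^{\epsilon_a\epsilon_{a'}}. \tag{4}$$

The *charge* $Q_{if}$ is the sum of the $\epsilon_a$ with chain $i$ and flavor $f$. The Klein average $\kappa$ is $\pm1$ for a *neutral* list, meaning $Q=0$, and vanishes otherwise.

On one chain, set $e_Q^\alpha=\sum_fQ_fe_f^\alpha$, $N_\nu=\sum_f s_\nu Q_f$ and $J_\nu=\sum_f ps_\nu Q_f$. The scaling dimension is

$$\Delta(Q)=\frac12\sum_\alpha(e_Q^\alpha)^2=\frac18\sum_\nu\big(N_\nu^2/K_\nu+K_\nu J_\nu^2\big),$$

and dimensions on different chains add. With $k_\nu=\min(K_\nu,1/K_\nu)$, the exponents in Eq. (1) are

$$\theta=\sum_\nu\frac{(1-k_\nu)^2}{4k_\nu},\qquad \gamma=2-k_\rho-k_\sigma .$$

The electron has $\Delta_\psi=(1+\theta)/2$. Let $O$ be the operator of lowest dimension in Table I, so that $\Delta_O=1-\gamma/2\le1$.

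| Channel | Operator | $2\Delta$ |
|---|---|---|
| Charge-density wave | $\psi^\dagger_{+,s}\psi_{-,s}$ | $K_\rho+K_\sigma$ |
| Spin-density wave | $\psi^\dagger_{+,s}\psi_{-,-s}$ | $K_\rho+1/K_\sigma$ |
| Singlet pair | $\psi_{+,s}\psi_{-,-s}$ | $1/K_\rho+K_\sigma$ |
| Triplet pair | $\psi_{+,s}\psi_{-,s}$ | $1/K_\rho+1/K_\sigma$ |

*Table I. The two-particle channels. In the notation of [4], $\gamma_\mu=2-2\Delta$.*

A *hop* is an operator $\psi^\dagger_{if}\psi_{i'f}$ with $i\ne i'$.

**Lemma 1.**

(a) $y>1/3$.

(b) Let $Q\neq0$ be the charge of at most $n$ hops. Then $2-\Delta(Q)\le\max(1-\theta,\gamma)$ if $n\le3$, and $2-\Delta(Q)<ny$ if $n\ge3$.

(c) Adding hops to $\psi$ or to $O$ never lowers the total dimension.

*Proof.* (a) If $\gamma\le2/3$, both $k_\nu\ge1/3$, so $\theta\le\frac34\gamma^2\le\frac13$.

(b) On one chain, the four integers $N_\nu,J_\nu$ have the same parity and their sum is divisible by four. A nonzero charge falls into one of four cases.

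- All four integers are odd. Then $\Delta\ge\Delta_\psi$.
- They are even and both sectors are nonzero. Then $\Delta\ge\Delta_O$.
- Only sector $\nu$ is nonzero, with $N_\nu\equiv J_\nu\equiv2$ mod 4. Then $\Delta\ge1\ge\Delta_O$.
- Only sector $\nu$ is nonzero, with $N_\nu\equiv J_\nu\equiv0$ mod 4. Then $\Delta\ge2k_\nu$, and at least four hops are needed.

Hops conserve each flavor, so at least two chains are charged. The claim follows from $\max(1-\theta,\gamma)\le2y$ and $2-4k_\nu<2\gamma\le4y$.

(c) For $\psi$, some chain stays odd. For $O$, either two chains are odd, giving $\Delta\ge1+\theta\ge\Delta_O$, or all are even. In the latter case some chain has $N_\rho+J_\rho\equiv2$ mod 4, because the total does. Both sectors are then nonzero on that chain. ∎

## III. Formalism for summing the hopping expansion.

Couple $N_\perp$ chains over a length $\mathcal L$ by

$$H_\perp=-t\sum_{i\ne i',f}h_{ii'}\int_{|x|\le\mathcal L/2}dx\,\psi^\dagger_{if}\psi_{i'f},$$

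where $h$ is any Hermitian matrix with $\sup_i\sum_{i'}|h_{ii'}|\le1$. This perturbation is bounded. The partition function, normalized to one at $t=0$, is therefore the entire function

$$Z=\sum_n\frac{t^n}{n!}\int d(1)\cdots d(n)\,W(1,\dots,n), \tag{5}$$

where $\int d(1)=\sum_{ii'f}h_{ii'}\int d^2z$ runs over hops. Write $\chi^A_{ii'}(z)=\langle T_\tau A_i(z)A^\dagger_{i'}(0)\rangle$ for the exact correlation function, and put

$$B_A(z)=[1+\min(|z|,\beta)]^{-2\Delta_A}e^{-c|x|/\beta}.$$

Set $\varkappa=(\ln\beta)^{-1/2}$ if $\gamma=2(1-\theta)$, and $\varkappa=1$ otherwise.

**Theorem 1.** *There are positive constants $c_*,c,C$, depending only on $K_\nu$, $v_\nu$ and $b$, with the following property. For $\beta\ge32$ and complex $t$ with*

$$|t|\le t_*\equiv c_*\varkappa\,T^y,$$

*one has $Z\ne0$, $|\ln Z|\le CN_\perp\beta(\mathcal L+\beta)$, and*

$$|\chi^A_{ii'}(z)|\le CB_A(z)\qquad(A=\psi,\ O). \tag{6}$$

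*For any other charged product $A$ of electron operators at one point, Eq. (6) holds with $\Delta_A$ replaced by zero. The functions $\chi^A$ are analytic in $t$ and have limits as $\mathcal L$ and the array grow.*

The proof occupies the rest of this section. Fix an integer $n_0$ with $yn_0\ge6+4\max(\Delta_\psi,\Delta_O)$. We then choose, in this order, a small $\delta$, a large integer $L\ge8n_0$ and a small $\varepsilon$. In the proof, constants $C$ do not depend on these three parameters, while $C_L$ may depend on $\delta$ and $L$. The length scales are $\ell_j=8L^j$, and $N$ is the largest $j$ with $\ell_j\le\beta/4$.

### A. Multipoles.

Let $q_{i\alpha}$ be the density obtained by spreading each charge $\epsilon_ae^\alpha_{f_a}$ on chain $i$ over its unit segment with profile $b$.

A *multipole* $P=(P_{i\alpha})$ is a family of complex measures, supported in a common convex set and attached to a set of chains. A *content* $\Omega$ is a collection of electron operators and multipoles, called its *items*. Extend Eq. (4) by

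$$W(\Omega)=W({\rm electrons})\exp\sum_{i\alpha}\Big[\sum_P\iint P_{i\alpha}(dz)\,q_{i\alpha}(dz')\,\Lambda_\alpha'(z-z')-\sum_{\{P,P'\}}\iint P_{i\alpha}(dz)\,P'_{i\alpha}(dz')\,\Lambda_\alpha''(z-z')\Big].$$

The last sum is over distinct pairs. The derivatives are with respect to $\zeta_\alpha$ and are single valued.

Suppose that $\Omega$ is neutral and lies in a convex set. Suppose also that no item of another content $\Omega'$ on the same chains meets this set. Join a fixed point of the set to every element of $q_{i\alpha}$ by a straight path carrying the measure $q_{i\alpha}\,d\zeta_\alpha$. Let $P_\Omega$ be the sum of these measures and of the multipoles of $\Omega$. Then, for every complex $\xi$,

$$W(\Omega\cup\Omega')=W(\Omega)W(\Omega')e^{I},\qquad W(\{\xi P_\Omega\}\cup\Omega')=W(\Omega')e^{\xi I}, \tag{7}$$

with the same $I$ in both formulas.

To see this, note that $\ln g$ has a smooth branch on the convex set for each outside electron. The constant in that branch cancels, because $\Omega$ is neutral in each flavor. What remains is the integral of $\Lambda'$ along the paths. The same integration turns $\Lambda'$ into $-\Lambda''$ for an outside multipole, and the Klein average factorizes.

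A content is *admissible* if each of its multipoles has a *level* $j\ge1$ such that:

- its total variation is at most $\delta\ell_j$ and its diameter is at most $\ell_j/8$;
- it is attached to at most $2n_0$ chains;
- it is at least $3\ell_j/4$ away from every other item on those chains.

### B. Energy estimates.

Let $\hat P$ be the distribution $\phi\mapsto\int P\,\partial\phi/\partial\zeta$. For real kernels $\Gamma_\alpha$ define

$$\mathcal E(\Gamma)=\tfrac12\langle q,\Gamma q\rangle+2\,{\rm Re}\sum_P\langle\hat P,\Gamma q\rangle+2\,{\rm Re}\sum_{\{P,P'\}}\langle\hat P,\Gamma\hat P'\rangle, \tag{8}$$

where the bracket is bilinear and includes the sum over $i,\alpha$. With $U_\alpha=-{\rm Re}\,\Lambda_\alpha$ we have $\Lambda'_\alpha=-2\,\partial U_\alpha/\partial\zeta$. Thus $|W|=e^{-\mathcal E(U)}$ for a neutral content.

Choose a smooth, radial, positive-definite function $u$ with $u(0)=1$ and support in the disk of radius $1/2$. For $\ell\le\beta/4$ set

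$$u_\ell=u(\zeta_\alpha/\ell),\qquad R_\ell=U-\int_0^\ell\frac{d\ell'}{\ell'}u_{\ell'}.$$

In the coordinates $(x,v_\nu\tau)$, the Fourier transform of $U$ is $2\pi/k^2$ and that of the subtracted integral is no larger. So $R_\ell$ is positive on neutral distributions.

Near the origin, $R_\ell$ is the sum of the smooth function $U+\ln|\zeta|$, a constant, and $\int_\ell^\infty(u_{\ell'}-1)\,d\ell'/\ell'$. For $|z|\ge\ell/2$ it equals $U$. Its second derivatives therefore obey

$$|\nabla\nabla R_\ell|\le C\ell^{-2}e^{-c|x|/\beta}. \tag{9}$$

**Lemma 2.** For an admissible content with $m$ multipoles of level at most $j$, and for $\ell_j\le\ell\le\beta/4$,

$$\mathcal E(u_\ell)\ge\tfrac12(1-\delta)\langle q,u_\ell q\rangle-C\delta m.$$

If the content is neutral and $j\le N$, then $\mathcal E(R_{\ell_N})\ge-C_Lm$.

*Proof.* Work with one chain and one mode at a time. Let $\ell(P)$ be the scale of the level of $P$. Squares of half-side $\ell(P)/4$, centered on a point of each multipole, are disjoint. The sum of $\ell(P')^2$ over multipoles within $\ell$ of a given one is thus at most $C\ell^2$. Since $2\ell(P)\ell(P')\le\ell(P)^2+\ell(P')^2$,

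$$\sum_{P,P'}\iint|P|\,|P'|\,|\nabla\nabla u_\ell|\le C\delta^2m,$$

diagonal terms included. This bounds the last term of Eq. (8). By the Cauchy–Schwarz inequality, it also bounds the middle term by $\frac\delta2\langle q,u_\ell q\rangle+C\delta m$. The argument for $R_{\ell_N}$ is the same, using Eq. (9) and $\beta\le4L\ell_N$. ∎

The part of the Boltzmann factor that comes from scales below $\ell_j$ is

$$w_j(\Omega)=\exp\Big[-\int_0^{\ell_j}\frac{d\ell}{\ell}\,\mathcal E(u_\ell)\Big].$$

It factorizes over groups of items that are more than $\ell_j/2$ apart on every chain. For multipoles of level at most $j$, Lemma 2 gives

$$w_{j+1}\le L^{C\delta m}w_j. \tag{10}$$

Now take a content with a bounded number of items and diameter at most $C\ell_j$. Then $\frac12\langle q,u_\ell q\rangle\ge\Delta(Q)-C\ell_j^2/\ell^2$. Integration over $\ell$ gives

$$w_{j+1}\le CL^{-\Delta(Q)+C\delta}w_j,\qquad\text{and}\qquad w_{j+k}\le CL^{-k\Delta(Q)}w_j\ \text{ if }m=0. \tag{11}$$

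If such a content is neutral, Eq. (9) gives $|\mathcal E(R_{\ell_j})|\le C$, so

$$|W(\Omega)|\le Cw_j(\Omega). \tag{12}$$

### C. An exact change of scale.

A *site* is a point $z$ together with an unordered pair of chains, which it is said to touch. Two sites are *$j$-linked* if they touch a common chain and are within $\ell_j$ of each other.

A *$j$-cluster* $X=(S,\Omega)$ of order $n$ consists of a $j$-connected set $S$ of $n$ sites and an admissible content $\Omega$. The content has at most $n$ hops and multipoles in total, with levels at most $j$. Each item on chain $i$ must lie within $\ell_j/8$ of a site touching $i$.

We construct polynomials $V_j(t)$ and complex measures $\mu_j$ such that, order by order in $t$,

$$Z=e^{V_j}\sum_M\frac1{M!}\int'\prod_{a=1}^M t^{n(X_a)}\mu_j(dX_a)\;W(\Omega_1\cup\dots\cup\Omega_M). \tag{13}$$

The prime forbids $j$-links between different clusters. For $j=0$, take $V_0=0$ and group the hops of Eq. (5) into connected components. The passage from $j$ to $j+1\le N$ has three steps.

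*Subtraction.* Call a cluster *small* if it is neutral and $n\le n_0$. Put

$$V_{j+1}-V_j=\int_{\rm small}t^nW(\Omega)\,\mu_j(dX).$$

Expand the compensating factor $e^{V_j-V_{j+1}}$ as an ideal gas of *ghosts*. A ghost is a cluster $(S,\emptyset)$ with weight $-t^nW(\Omega)\mu_j(dX)$.

*Merging.* Group the clusters and ghosts into $(j+1)$-connected components. Between different components the old exclusion holds automatically, so the weights factorize over components.

*Cancellation.* A component consisting of one small cluster obeys the same exclusion as the component consisting of its ghost. By Eq. (7), their sum in the presence of any other content $\Omega'$ is $W(\Omega)W(\Omega')(e^I-1)$. Put $|\xi|=\delta L/C_0\ge2$, where $C_0\ell_j$ bounds the total variation of $P_\Omega$, and use

$$e^I-1=\oint\frac{d\xi}{2\pi i}\frac{e^{\xi I}}{\xi(\xi-1)},\qquad \cosh I-1=\oint\frac{d\xi}{2\pi i}\frac{e^{\xi I}}{\xi(\xi^2-1)}. \tag{14}$$

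For $n\ge3$, the first formula replaces the two components by a superposition of clusters $(S,\{\xi P_\Omega\})$.

For $n=2$ the second formula may be used instead, because $\mu_j$ has a symmetry that preserves $S$ and $W(\Omega)$ and reverses $I$. A small cluster of order two is either a hop with its reverse, or a single multipole produced earlier by the second formula. In the first case the symmetry exchanges the two positions; here $W(\Omega)=g_{ff}^{-2}$ is even. In the second case it is $\xi\to-\xi$.

The new multipole is attached to the chains touched by $S$. It is supported in the convex hull of the unit segments around the sites, whose diameter is at most $n_0\ell_j\le\ell_{j+1}/8$. The absence of $(j+1)$-links keeps all other items on those chains at least $3\ell_{j+1}/4$ away. This justifies Eq. (7) and makes the multipole admissible at level $j+1$. Each replacement is an identity for fixed $\Omega'$, so the components can be treated one after another. The result is Eq. (13) at scale $j+1$.

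### D. Bounds on the flow.

We need a standard tree estimate.

**Lemma 3.** Consider objects with $n\ge1$ sites and positive weights. Suppose that those linked to any given point on any given chain have total weight at most $D\le1/4$. Give each object an extra factor $e^{-n}$. Then the connected families linked to that point have total weight at most $D$. Those with two or more members have weight at most $2D^2$. The same holds with weighted links.

*Proof.* Bound each family by its spanning trees. Let $\Theta_d$ bound the weight of rooted trees of depth at most $d$. Each site touches two chains, so induction gives $\Theta_{d+1}\le D\sup_ne^{-n+2n\Theta_d}\le D$. Requiring the root to have a descendant gives $D\sup_ne^{-n}(e^{2nD}-1)\le2D^2$. ∎

Let $\lambda_j=\varepsilon\varkappa L^{-jy}$ and define

$$\|\mu\|_j=\sup_{i,z}\int|\mu|(dX)\,\lambda_j^{n}\,w_j(\Omega)\,\mathbf 1[\text{a site of }X\text{ touching }i\text{ is within }\ell_j\text{ of }z].$$

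We claim that

$$\|\mu_j\|_j\le C_L\varepsilon\qquad(0\le j\le N). \tag{15}$$

Two classes of clusters are estimated directly. By Eq. (11), single hops contribute at most

$$C\varepsilon L^{j(1-\theta-y)}. \tag{16}$$

A charged cluster of order two is a pair of hops that first became linked at some scale $k\le j$. Its phase space is at most $C\ell_j^2\ell_k^2$, and $w_j\le C_LL^{-2k(1+\theta)-(j-k)\Delta(Q)}$. Such pairs contribute at most

$$C_L\varepsilon^2\varkappa^2L^{-2jy}\sum_{k=0}^j\max_QL^{2k(1-\theta)+(j-k)(2-\Delta(Q))}. \tag{17}$$

By Lemma 1(b), neither growth rate in the sum exceeds $2y$. Both equal $2y$ only on the borderline, where $\varkappa^2$ compensates the resulting factor $j+1$. So Eq. (17) is at most $C_L\varepsilon^2$.

Let $r_j$ be the norm of all remaining clusters. Consider first the components made of a single cluster or ghost. A square of half-side $\ell_{j+1}$ is covered by $L^2$ squares of half-side $\ell_j$. Equations (10)–(12) and (14) then show that one step multiplies the norm by at most the factors in Table II.

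| Cluster | Factor |
|---|---|
| $n>n_0$ | $L^{2-yn+C\delta n}$ |
| Charged, $3\le n\le n_0$ | $CL^{2-yn-\Delta(Q)+C\delta}$ |
| Small, $n\ge3$ | $C\delta^{-1}L^{1-yn}$ |
| Small, $n=2$ | $C\delta^{-2}L^{-2y}$ |

*Table II. Effect of one change of scale on a cluster that does not merge.*

By Lemma 1 and the choice of $n_0$, all four exponents are negative once $\delta$ is small. We also require $C\delta\le y/2$. For large $L$, every factor is then at most $1/4$.

Consider next a component with several members $X_a$. If $L^{y/2}\ge e$, Eq. (10) gives

$$\lambda_{j+1}^nw_{j+1}\le\prod_ae^{-n_a}\lambda_j^{n_a}w_j(\Omega_a).$$

Ghost weights are bounded by Eq. (12). Lemma 3 applies with $D=CL^2\|\mu_j\|_j$ and yields

$$r_{j+1}\le\tfrac14r_j+C_L(\varepsilon+r_j)^2.$$

Since $w_0\le1$, the same lemma gives $r_0\le C\varepsilon^2$. For small $\varepsilon$, induction gives $r_j\le C_L\varepsilon^2$, which proves Eq. (15).

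### E. External operators.

Treat $A_i(z)$ and $A^\dagger_{i'}(0)$ as two *marks*. These are extra sites that touch one chain each and do not count in $n$. Marked clusters are never declared small. Then $Z\chi^A$ has the form (13), with the same $V_j$ and the same unmarked measure. In addition, there are either two clusters with one mark each or one cluster with both.

Let $M_j$ and $M'_j$ be the total masses $\int|\mu_j|\lambda_j^nw_j$ of the one-mark and two-mark clusters. Both are bounded at $j=0$. The marks are fixed in space, so no factor $L^2$ occurs.

A bare mark has weight at most $CL^{-j\Delta_A}$. A one-mark cluster with $n\ge1$ that does not merge gains a factor $\frac14L^{-\Delta_A}$ per step. This follows from Eq. (11) and Lemma 1(c) for $n\le n_0$, and from Eq. (10) otherwise. By the tree bound, mergers add at most $C_L\varepsilon M_j$. Hence

$$M_j\le C_LL^{-j\Delta_A}.$$

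As long as $(n_0+1)\ell_j<|z|$, a two-mark cluster has $n>n_0$. Equation (10) then gives

$$M'_{j+1}\le\big(\tfrac14L^{-2\Delta_A}+C_L\varepsilon\big)M'_j+C_LM_j^2,$$

so $M'_j\le C_LL^{-2j\Delta_A}$ in this range. At later scales, the weight of an order-zero cluster does not increase. The part with $n\ge1$ contracts by $1/4$ and receives at most $C_L\varepsilon M'_j$. The source $C_LM_j^2$ decreases geometrically. Therefore

$$M_N^2+M'_N\le C_L[1+\min(|z|,\beta)]^{-2\Delta_A}. \tag{18}$$

With $\Delta_A$ replaced by zero, this argument needs only Eq. (10) and applies to any product $A$.

### F. The thermal scale.

It remains to decouple distant parts of each chain. On each chain, order the sites touching it by their coordinate $x$. A *gap* is an interval of length $d>\ell_N$ between consecutive sites. Every item on that chain lies on one side of the gap.

Regard $W$ as a function of $d$ by translating everything to the right of the gap on that chain. For $x>0$,

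$$\Lambda_\alpha=\frac{\pi(x+irv_\nu\tau)}{v_\nu\beta}+\ln\big(1-e^{-2\pi(x+irv_\nu\tau)/v_\nu\beta}\big)+\text{const}. \tag{19}$$

Let $Q$ be the charge to the left of the gap. Then $W$ equals $\exp[-\pi d\sum_\alpha(e_Q^\alpha)^2/v_\nu\beta]$ times an analytic function of the variables $e^{-2\pi d/v_\nu\beta}$.

Write $\Pi$ for the limit $d\to\infty$. If $Q\ne0$, then $\Pi W=0$. If $Q=0$, the linear and constant terms of Eq. (19) cancel, and $\Pi W$ factorizes across the gap. In both cases $(1-\Pi)W=O(e^{-3c_0{\rm Re}\,d/\beta})$, where the rate $c_0>0$ depends only on $K_\nu$ and $v_\nu$.

The prefactor can be bounded uniformly. By Eq. (19), an imaginary part of $d$ acts in each mode as a time translation of the right-hand part. For ${\rm Re}\,d\ge\ell_N$ this preserves $w_N$ and admissibility. Lemma 2, applied to each chain and mode, gives $|W|\le e^{C_Ln}w_N$ throughout these half-planes. Applying the Phragmén–Lindelöf principle to each gap in turn, we obtain

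$$\Big|\prod_{\rm active}(1-\Pi)\prod_{\rm inactive}\Pi\;W\Big|\le e^{C_Ln}w_N\prod_{\rm active}2e^{-3c_0(d-\ell_N)/\beta} \tag{20}$$

for any division of the gaps into *active* and *inactive* ones.

Insert $1=\Pi+(1-\Pi)$ at every gap. The inactive gaps cut the sites of each chain into *blocks*. Clusters that have sites in a common block are joined, and the connected families are called *polymers* $Y$. Only neutral blocks contribute. They contain an even number of electron operators, so the weights factorize over polymers, signs included.

Thus $Ze^{-V_N}$ is the partition function of a hard-core polymer gas with some activity $\mu_*$. Two polymers are compatible when their blocks are more than $\ell_N$ apart on every chain. Define

$$|Y|=\sum_{\rm blocks}(1+\text{length}/\beta)\le C(n+1)+\sum_{\rm active}d/\beta .$$

Take $|t|\le\lambda_N/C_1$, with $C_1$ large enough to absorb all factors exponential in $n$. These include the at most $2^{2n+2}$ choices of active gaps. Since $\ell_N\asymp\beta$, this fixes $c_*$.

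Apply Eqs. (15) and (20) and Lemma 3, with link weights $e^{-c_0|x-x'|/\beta}$. The unmarked polymers with a site in a given interval of length $\beta$ on a given chain satisfy

$$\int|\mu_*|(dY)\,e^{2c_0|Y|}\le C_L\varepsilon. \tag{21}$$

A polymer $Y'$ incompatible with $Y$ has a site within $\beta|Y'|$ of a block of $Y$ on the same chain. Summing Eq. (21) over intervals gives, for small $\varepsilon$,

$$\int_{Y'\text{ incompatible with }Y}|\mu_*|(dY')\,e^{c_0|Y'|}\le c_0|Y|. \tag{22}$$

This is the hypothesis of the Kotecký–Preiss theorem, in its form for general measure spaces [15]. The theorem states that the polymer partition function is the exponential of an absolutely convergent series, bounded by $\int|\mu_*|e^{c_0|Y|}$. It also states that the terms containing a polymer incompatible with $Y$ sum to at most $c_0|Y|$ in absolute value.

Hence $Z\neq0$. Equations (12) and (15) give $|V_{j+1}-V_j|\le C_LN_\perp\beta(\mathcal L+\beta)/\ell_j^2$, and the bound on $\ln Z$ follows. Absolute convergence turns the order-by-order identities into identities of analytic functions.

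A polymer is neutral and hops conserve flavor, so both marks lie in the same polymer $Y$. Its blocks project onto a connected interval, whence $|x|\le\beta|Y|$. The ratio of the partition functions with and without the exclusion due to $Y$ is at most $e^{c_0|Y|}$ in modulus. Rooting the trees at the marked clusters gives

$$|\chi^A_{ii'}(z)|\le e^{-c_0|x|/\beta}\int_{\rm marked}|\mu_*|(dY)\,e^{2c_0|Y|}\le C_L(M_N^2+M'_N)\,e^{-c_0|x|/\beta}.$$

With Eq. (18), this proves Eq. (6). The volume enters only by restricting the positions of the sites, so the infinite-volume limits exist by dominated convergence. ∎

## IV. Dimensional crossover.

From now on the coupled region is infinitely long. Theorem 1 excludes long-range order of any charged operator when $|t|\le t_*$. For small $t$, density-wave and superconducting ordering temperatures in the range $T\le1/32$ are therefore at most a constant times the scale (1), with the logarithm included on the borderline.

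The theorem also turns low-order calculations into statements about the exact theory. By Cauchy's estimate,

$$|\chi^A_{ii'}-(\text{terms of order}<n)|\le C(n+1)\,|t/t_*|^nB_A. \tag{23}$$

Let $\chi_0^A$ be the correlation function of an uncoupled chain. On the cylinder of unit circumference,

$$\mathcal G_A(z)\equiv\lim_{\beta\to\infty}\beta^{2\Delta_A}\chi_0^A(\beta z)=\prod_\alpha\Big[\frac{c_bv_\nu}{\pi}\sin\frac{\pi\zeta_\alpha}{v_\nu}\Big]^{-(e_A^\alpha)^2},$$

where $\ln c_b=-\int(b*b)(x)\ln|x|\,dx$. For two chains with $h_{ii'}\neq0$, we measure the departure from one-dimensional behavior by

$$\mathcal R_A(T)=|\chi^A_{ii'}(\beta z_0)/\chi_0^A(\beta z_0)|$$

at a fixed point $z_0\ne0$. We define $T_x$ as the highest temperature, below a small fixed $T_0$, at which $\mathcal R_A$ reaches a small fixed threshold. The operator $A$ is $\psi$ in the one-particle regime and $O$ otherwise.

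### A. The one-particle crossover.

**Theorem 2.** *Let $1-\theta>\gamma/2$. For $i\ne i'$, fixed $z\neq0$ and $|t|\le t_*$,*

$$\beta^{1+\theta}\chi^\psi_{ii'}(\beta z)=th_{ii'}\beta^{1-\theta}\big[(\mathcal G_\psi*\mathcal G_\psi)(z)+o(1)\big]+O(|t/t_*|^2), \tag{24}$$

*where $o(1)$ refers to $\beta\to\infty$. For a suitable $z_0$, it follows that $T_x\asymp|t|^{1/(1-\theta)}$.*

*Proof.* The first nonzero term is $th_{ii'}\,\chi_0^\psi*\chi_0^\psi$. Since $\theta<1$, Eq. (3) provides an integrable majorant for the rescaled convolution. Dominated convergence and Eq. (23) give Eq. (24).

The Fourier transform of $\mathcal G_\psi*\mathcal G_\psi$ is the square of a function that is not identically zero. So the convolution is nonzero at some $z_0\neq0$. Then $\mathcal R_\psi\asymp|t/t_*|$ whenever $|t/t_*|$ and $T$ are below fixed constants. A sufficiently small threshold is therefore first reached when $t_*(T)\asymp|t|$. ∎

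Consider now a periodic array with finite-range hopping. Terms of order lower than the number of hops between $i$ and $i'$ vanish, so Eq. (23) can be summed over $i'$. Also $\int B_\psi\le CT^{\theta-1}$. For small $|t/t_*|$ we obtain

$$\chi^\psi(k,k_\perp,\omega_n)=\frac{\chi_0^\psi(k,\omega_n)}{1-t\,h(k_\perp)\chi_0^\psi(k,\omega_n)}+O\big(T^{\theta-1}|t/t_*|^2\big),$$

uniformly in momentum and Matsubara frequency. This supplies an error bound for the Gaussian propagator of [4] at finite coordination.

### B. The two-particle crossover.

Define the virtual pair amplitude

$$\mathcal J_\beta=\int d^2z\,\mathcal K(z),\qquad \mathcal K=\prod_\nu|e^{D_{\nu,+}}|^{-(1/k_\nu-k_\nu)/2}.$$

By Eq. (3), $\mathcal K\asymp(1+|z|)^{-2\theta-\gamma}$ for $|z|\le\beta$, with exponential decay beyond. So $\mathcal J_\beta\asymp1$ for $\gamma>2(1-\theta)$, and $\mathcal J_\beta\asymp\ln\beta$ on the borderline.

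**Theorem 3.** *Let $\gamma/2\ge1-\theta$, $i\ne i'$ and $|t|\le t_*$.*

*(a) For fixed $z\ne0$,*

$$\beta^{2-\gamma}|\chi^O_{ii'}(\beta z)|=|th_{ii'}|^2\mathcal J_\beta\,\beta^\gamma\big[(\mathcal G_O*\mathcal G_O)(z)+o(1)\big]+O(|t/t_*|^3). \tag{25}$$

*Hence $T_x\asymp|t|^{2/\gamma}$ if $\gamma>2(1-\theta)$, and $T_x\asymp(t^2\ln|t|^{-1})^{1/\gamma}$ on the borderline.*

*(b) Let $\gamma>2(1-\theta)$. Put $\eta=y-1+\theta$ if $\theta<1$, and $\eta=y/2$ otherwise. With $c_*$ reduced if necessary,*

$$|\chi^\psi_{ii'}(z)|\le C\,|t/t_*|\,T^\eta B_\psi(z). \tag{26}$$

*Proof of (a).* The first nonzero term has two hops, at points $z_1$ and $z_2$, one for each constituent of $O$. The signed charges of the constituents obey $e_2^{\nu,r}=\pm e_1^{\nu,-r}$, with a sign that depends only on $\nu$. Since $\sum_r(e_O^{\nu,r})^2=k_\nu$, it follows that

$$e_1^{\nu,r}e_2^{\nu,r}=\tfrac18(k_\nu-1/k_\nu),\qquad \sum_re_O^{\nu,r}e_a^{\nu,r}=\tfrac12k_\nu\quad(a=1,2).$$

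By the first relation, the pair factors between the two hops multiply to $\mathcal K(z_1-z_2)>0$. Up to a constant phase, Eq. (4) gives the term as

$$|th_{ii'}|^2\iint d^2z_1\,d^2z_2\,\mathcal K(z_1-z_2)\,\Phi_1(z_1)\Phi_2(z_2).$$

Here $\Phi_a$ collects the pair factors between hop $a$ and the external operators. At a common point $z'$,

$$|\Phi_1|^2=|\Phi_2|^2=\Phi_1\Phi_2=\chi_0^O(\beta z-z')\,\chi_0^O(z').$$

Since $2\Delta_O<2$, the functions $\beta^{2\Delta_O}\Phi_a(\beta\,\cdot)$ converge in $L^2$ by dominated convergence. The rescaled kernel $\beta^2\mathcal K(\beta\,\cdot)/\mathcal J_\beta$ is an approximate identity, on the borderline as well. This gives the leading term of Eq. (25), and Eq. (23) gives the remainder.

Finally, $\mathcal G_O>0$ and $\mathcal J_\beta\beta^\gamma\asymp t_*^{-2}$. Thus $\mathcal R_O\asymp|t/t_*|^2$ for small $|t/t_*|$ and $T$, and we conclude as in Theorem 2.

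*Proof of (b).* Note that $0<\eta<y$ and $\eta+1-\theta\le y$. Call a cluster *odd* if its hops leave an odd total charge on some chain. Repeat Section III with an extra weight $L^{j\eta}$ on odd clusters.

An unmarked odd cluster has at least two odd chains, so $\Delta(Q)\ge1+\theta$. Equations (16) and (17) therefore stay bounded with the extra weight. For odd clusters with $3\le n\le n_0$, the exponent in Table II becomes at most $-(n-1)y+C\delta$. For $n>n_0$, the margin in the choice of $n_0$ absorbs $\eta<1$.

A marked odd cluster has $n\ge1$, and it still contracts because $\eta<y$. An odd component always has an odd member, so the merger bounds lose only a factor $L^\eta$. All the estimates therefore survive.

For $i\ne i'$, the hops in the marked polymer must compensate the odd charges of the two marks. That polymer contains an odd cluster, which supplies a factor $L^{-N\eta}\le C_LT^\eta$. The Schwarz lemma supplies the factor $|t/t_*|$. ∎

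At the two-particle crossover, $\mathcal R_O$ has thus reached a fixed value while $\mathcal R_\psi=O(T_x^\eta)$ tends to zero with $t$. For $\theta<1$, the right side of Eq. (26) is of order $|t|T^{\theta-1}B_\psi$. This is the size of the first-order term at thermal distances, so the exponent cannot be improved.

## V. Relation to experiment.

For spin-isotropic repulsive chains, the exponent $1/y$ rises from 1 at $K_\rho=1$ to $(3+\sqrt5)/2$ at $K_\rho=\sqrt5-2$. It then falls toward 2 as $K_\rho\to0$. For sufficiently small hopping, stronger repulsion therefore raises the crossover temperature on the two-particle side. This is the trend that [4] compared with the Néel temperature of (TMTTF)$_2$Br at high pressure [16].

Our constants are not optimized and need not be uniform as $v_\sigma/v_\rho\to0$, so they do not allow a numerical comparison. Backscattering, umklapp scattering and band curvature are not included. In particular, the gapped low-pressure regime lies outside the theorems.

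## VI. Conclusions.

For gapless bosonized chains, the scale (1) marks both the limit of the Luttinger liquid regime and the onset of interchain correlations. This holds at every interaction strength and every fixed velocity ratio, with all higher cumulants included. Whether the array becomes a Fermi liquid or orders below $T_x$ remains open.

### LIQUIDES DE LUTTINGER COUPLÉS : CONVERGENCE JUSQU'AU CROSSOVER.

*On démontre que le développement en puissances du saut interchaîne converge jusqu'à un multiple constant de la température de crossover, quelles que soient l'interaction et les vitesses de spin et de charge. On en déduit des bornes supérieure et inférieure du même ordre pour cette température. Lorsque le saut de paires domine, les électrons restent confinés au crossover à tous les ordres.*
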